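\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\KK}{\operatorname{K}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
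\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A Dolbeault-Hilbert complex for a coherent sheaf]
{A Dolbeault-Hilbert complex for a coherent sheaf on a compact complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a coherent sheaf on a compact complex space, with no restriction on the singularities, we attach an intrinsic Hilbert complex of $L^2$-forms that computes the sheaf cohomology. It gives a finitely summable spectral triple representing the Baum-Fulton-MacPherson class of the sheaf. For structure sheaves, a variant takes products to tensor products. This extends results of Lott on isolated singularities.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

On a compact complex manifold, the Dolbeault complex of a holomorphic vector bundle computes the cohomology of the bundle and also represents its class in K-homology. Both invariants make sense for a coherent sheaf $\cS$ on a singular space $X$. The class in $\KK_0(X)$ was defined by Baum, Fulton and MacPherson \cite{BFM} for projective $X$, and by Levy \cite{Levy} for complex spaces. We denote it by $[\cS]_{BFM}$ in both cases.

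Lott \cite{Lott} asked for an explicit analytic cycle representing $[\cS]_{BFM}$. He also asked for a Hilbert complex \cite{BL} that computes $\HH^*(X;\cO_X)$, is intrinsic to $X$, and is the Dolbeault complex when $X$ is smooth. He constructed such a complex, with coefficients in a vector bundle, for reduced pure dimensional $X$ with isolated singularities. When $X$ is also projective and the bundle is trivial, he identified its class with $[\cO_X]_{BFM}$. His closing remark raises the case of nonisolated singularities, with the expectation that products of spaces should give tensor products of complexes.

Here we treat any coherent sheaf on any compact complex space. The space need not be reduced, pure dimensional or algebraic. An example shows the idea. Suppose that $X$ is irreducible and that, along its singular locus $Y$, it is locally the hypersurface $z_1z_2=0$. Consider the $(0,*)$-forms on $X_{reg}$ that are square integrable against the weight $\operatorname{dist}(\cdot,Y)^{-2}$. A holomorphic function of this kind vanishes along $Y$ on both branches, and the weighted complex resolves the ideal of $Y$ in $\cO_X$. The quotient $\cO_Y$ is accounted for by the Dolbeault complex of $Y$. In general we find a canonical weight whose $L^2$-complex resolves a nonzero subsheaf, divide by that subsheaf, and repeat.

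Let $X$ be a compact Hermitian complex space and let $G$ be a torsion-free coherent sheaf on an irreducible analytic subset $Z$. On a Zariski open part of $Z$, local generators give $G$ a Hermitian metric, well defined up to bounded factors. Let $\dbar_G$ be the maximal closure of $\dbar$ on the square integrable $G$-valued $(0,*)$-forms, and let $\cJ(G)$ be the sheaf of locally square integrable holomorphic sections. We show that every coherent sheaf $\cS$ has a canonical filtration
\begin{equation} \label{filt}
0=\cS_0\subset\cS_1\subset\dots\subset\cS_\ell=\cS,\qquad
\cS_j/\cS_{j-1}=\bigoplus_{a\in A_j}\cJ(G_a),
\end{equation}
in which each $\cJ(G_a)$ is resolved by the $L^2$-complex of $G_a$. The finitely many sheaves $G_a$, and their supports $Z_a$, are given by an explicit rule in terms of Fitting ideals. Put
\begin{equation} \label{defT}
T^q=\bigoplus_a \Dom(\dbar_{G_a}^{\,0,q}),\qquad \dbar=\bigoplus_a\dbar_{G_a}.
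\end{equation}
The harmonic forms of $(T,\dbar)$ make up the page $E_1$ of the spectral sequence $(E_\nu,d_\nu)$ of (\ref{filt}). Realize $E_{\nu+1}$ as the orthogonal complement of $\Image(d_\nu)$ in $\Ker(d_\nu)\subset E_\nu$, and let $P_\nu$ be orthogonal projection onto $E_\nu$. The differential is
\begin{equation} \label{defd}
d=\dbar+\gamma,\qquad \gamma=\sum_{\nu\ge1}d_\nu P_\nu .
\end{equation}

\begin{theorem} \label{thmA}
Let $\cS$ be a coherent sheaf on a compact Hermitian complex space $X$.
\begin{enumerate}
\item $(T,d)$ is a Hilbert complex whose cohomology is isomorphic to $\HH^*(X;\cS)$. As a cochain complex, it is isomorphic to the global sections of a soft resolution of $\cS$.
\item The $L^2$-spaces, with their topologies, and the complex $(T,\dbar)$ depend only on $\cS$. A change of the metrics on $X$ and on the $G_a$ conjugates $d$ by the identity plus a bounded operator of finite rank.
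\item If $X$ is smooth and $\cS$ is locally free, then $(T,d)$ is the $L^2$-Dolbeault complex of $\cS$.
\end{enumerate}
\end{theorem}

A function on $X$ acts on the $L^2$-spaces through its restrictions to the $Z_a$. Let $n$ be the dimension of the support of $\cS$.

\begin{theorem} \label{thmB}
The operator $d+d^*$ has compact resolvent and has bounded commutators with smooth functions on $X$. The class $[\cS]_{an}$ of the resulting spectral triple satisfies
\[
[\cS]_{an}=[\cS]_{BFM}\quad\text{in }\KK_0(X).
\]
The number $N(\lambda)$ of eigenvalues of $d+d^*$ in $[-\lambda,\lambda]$ is $O(\lambda^{2n})$. If the metrics on the $G_a$ are chosen smooth, then
\[
N(\lambda)\sim\frac{\lambda^{2n}}{\pi^n\,n!}\sum_Z \mu_Z\vol(Z),
\]
where $Z$ runs over the $n$-dimensional components of the support and $\mu_Z$ is the generic length of $\cS$ along $Z$.
\end{theorem}

For the structure sheaf of a reduced space, the metric on $X$ singles out metrics on the $G_a$. Applying the construction to each indecomposable factor of $X$ then gives the product property as well.

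\begin{theorem} \label{thmC}
One can assign to every compact connected reduced Hermitian complex space $X$ a Hilbert complex ${\mathbf T}(X)$, with a representation of $C(X)$ on its Hilbert spaces, functorially for biholomorphic isometries, so that
\begin{enumerate}
\item ${\mathbf T}(X)$ has cohomology $\HH^*(X;\cO_X)$ and gives a spectral triple with class $[\cO_X]_{BFM}$;
\item ${\mathbf T}(X)$ is the $L^2$-Dolbeault complex if $X$ is smooth;
\item ${\mathbf T}(X\times X')={\mathbf T}(X)\otimes{\mathbf T}(X')$.
\end{enumerate}
\end{theorem}

As in \cite{Lott}, the term $\gamma$ in (\ref{defd}) is nonlocal. One would prefer a local differential whose own domain resolves $\cO_X$. Proposition \ref{nogo} shows that this is impossible, already for a plane curve, if the complex is to be a weighted Dolbeault complex on $X_{reg}$ and smooth functions are to have bounded commutators.

We take from \cite{Lott} the plan of first building a resolution and then moving its off-diagonal terms onto harmonic forms. Our complex differs from Lott's even for isolated singularities, since he starts from the unweighted minimal closure, whose kernel sheaf contains $\cO_X$, while we start from a subsheaf. Fox and Haskell \cite{FH} used perturbed Dolbeault operators on an ambient manifold to represent the class of $\cO_X$, and Andersson and Samuelsson \cite{AS} resolved $\cO_X$ by sheaves of currents. Resolutions by $L^2$-forms of type $(n,*)$ go back to Pardon and Stern \cite{PS}; see \cite{Rup,SZ} for semipositive coefficients. Compactness at isolated singularities is due to {\O}vrelid and Ruppenthal \cite{OR}. Bei and Piazza \cite{BP} obtained K-homology classes from the unweighted complex for isolated singularities and for surfaces, and showed that its closed extensions need not yield $[\cO_X]_{BFM}$. Our comparison with a desingularization follows the method of degenerating metrics that Bei \cite{Bei2} used for isolated singularities.

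The paper is organized as follows. Section \ref{sec2} defines $\dbar_G$ and proves a uniform local estimate. Section \ref{sec3} deduces compactness and the eigenvalue asymptotics. Section \ref{sec4} constructs the filtration and the resolution. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}, respectively.

\section{Maximal closure and local estimates} \label{sec2}

In this section we define the $L^2$-complex of a torsion-free sheaf and show that, under a curvature hypothesis, it is a fine resolution. The main point is an estimate that is uniform both on small balls and along a family of metrics that joins the space to a desingularization.

A function on a complex space is \emph{smooth} if it extends smoothly to the ambient spaces of local embeddings. A \emph{Hermitian metric} is a family of inner products on the Zariski tangent spaces of the reduction, locally induced by a smooth ambient Hermitian metric. It restricts to analytic subsets, which always carry their reduced structure. Two metrics are \emph{comparable} if each is bounded by a constant times the other. All Hermitian metrics on a compact space are comparable.

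Let $Z$ be an irreducible reduced compact Hermitian space of dimension $n$, with fundamental form $\omega$. We assume $n>0$, as our assertions are trivial for a point. Let $G\ne0$ be a torsion-free coherent sheaf on $Z$. Choose a proper analytic subset $\Sigma$ such that $Z^\circ=Z-\Sigma$ is smooth and $G$ is locally free on it. Local generators $s_1,\dots,s_k$ of $G$ define a metric over $Z^\circ$ by
\begin{equation} \label{gen}
|v|^2=\min\Big\{\sum|c_i|^2 : v=\sum c_is_i(x)\Big\}.
\end{equation}
A Borel Hermitian metric on $G|_{Z^\circ}$ is \emph{admissible} if it is comparable to (\ref{gen}) near every point of $Z$. This does not depend on the generators. Smooth admissible metrics exist, and any two admissible metrics are comparable. We use only admissible metrics on such sheaves.

Let $L(G)$ be the Hilbert space of square integrable $G$-valued $(0,*)$-forms on $Z^\circ$. The domain of $\dbar_G$ consists of the $u\in L(G)$ whose distributional derivative $\dbar u$ on $Z^\circ$ lies in $L(G)$. An equation $\dbar u=f$ between locally $L^2$ forms on a manifold extends across a proper analytic subset \cite[Lemme 6.9]{Dem}. Hence $\dbar_G$ does not depend on $\Sigma$.

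Requiring square integrability only locally on $Z$ gives a complex $\underline{\Dom}(\dbar_G)$ of sheaves on $Z$. They are modules over the smooth functions, so they are fine. The kernel in degree zero is $\cJ(G)$. It contains $G$ and equals $G$ on $Z^\circ$.

For a coherent sheaf $F$ on $Z$ with a local presentation $\cO^l\to\cO^k\to F\to0$, let $\Fitt(F)$ be the Fitting ideal generated by the minors of size $k-\rk F$. It vanishes exactly where $F$ is not locally free. By Hironaka's theorem there is a composition of blowups $\pi:M\to Z$, with centers over $\Sigma$, such that $M$ is smooth and $\Fitt(G)$ and $\Fitt(\Omega^1_Z)$ become invertible. By Cramer's rule,
\[
E=\pi^*G/\text{torsion}\quad\text{and}\quad E'=\pi^*\Omega_Z^1/\text{torsion}
\]
are then locally free; this is the only use that we make of the invertibility. Put $W=E\otimes(\det E')^{-1}$, and regard $Z^\circ$ as a subset of $M$ too.

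A $G$-valued $(0,q)$-form on $Z^\circ$ is the same as a $W$-valued $(n,q)$-form, and we use the second description from now on. Generators of $G$ and $\Omega_Z^1$ generate $E$ and $E'$. So the induced metric $h$ on $W|_{Z^\circ}$ is comparable to a smooth metric $h_M$ on $W$ over $M$. The $L^2$-norm of an $(n,0)$-form does not involve the metric of the base. Therefore
\begin{equation} \label{push}
\cJ(G)=\pi_*(K_M\otimes W),
\end{equation}
and this sheaf is coherent.

We call $G$ \emph{positive} if, near every point of $Z$, the metric $h$ is comparable to a smooth Nakano semipositive metric on $W|_{Z^\circ}$. For the rest of this section and in the next, $G$ is positive.

Since $\pi$ is a composition of blowups, there is an effective divisor $\Delta$ over $\Sigma$ with $-\Delta$ relatively ample. So $\cO(\Delta)$ has a smooth metric for which the canonical section $\sigma$ has $|\sigma|\le1$ and, for some constant $A$,
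\[
\kappa=A\pi^*\omega+\ddbar\log|\sigma|^2
\]
extends to a smooth Hermitian metric on $M$. Fix $\epsilon\in(0,1)$ such that $|\sigma|^{-2\epsilon}$ is integrable on $M$. For $0\le t\le\epsilon$, put
\begin{equation} \label{family}
\theta_t=\pi^*\omega+t^2\kappa,\qquad h_t=|\sigma|^{-2t}h .
\end{equation}

Let $(Y,\omega_Y)$ be either $(Z,\omega)$ or $(M,\kappa)$. Fix finitely many small charts $z:Y_\alpha\to\C^{m_\alpha}$, each a closed embedding into a domain, and compact sets $K_\alpha\subset Y_\alpha$ that cover $Y$. For $Y=M$ we take coordinate charts. An \emph{$r$-ball} is a set $\{|z-z(y)|<r\}\subset Y_\alpha$ with $y\in K_\alpha$. The radius is always small, and in particular $r^2\le\epsilon$. For $U\subset Y$ write $U^\circ=U\cap Z^\circ$.

A \emph{pair} $(\theta,h')$ consists of a smooth Hermitian metric on $Z^\circ$ and a Borel metric on $W|_{Z^\circ}$ that is locally comparable to a smooth one. It \emph{satisfies $(H_r)$ over $Y$ with constant $C$} if
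\begin{itemize}
\item $\theta\ge C^{-1}\omega_Y$, and
\item for each finite intersection $U$ of $r$-balls and each $q\ge1$, every $\dbar$-closed square integrable $W$-valued $(n,q)$-form $f$ on $U^\circ$ equals $\dbar u$ for some $u$ with $\|u\|\le Cr\|f\|$.
\end{itemize}
The norms are those of the pair. Passing to a comparable pair only changes the constant.

\begin{lemma} \label{local}
With a constant independent of $r$ and $t$:
\begin{enumerate}
\item $(\theta_t,h_t)$ satisfies $(H_r)$ over $Z$ for $0\le t\le r^2$;
\item $(\kappa,h_t)$ satisfies $(H_r)$ over $M$ for $0\le t\le\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Demailly's theorem \cite[Th\'eor\`eme 4.1]{Dem}. Suppose that a manifold admits a complete K\"ahler metric, that $\theta$ is any K\"ahler metric on it, and that a Hermitian bundle has curvature at least $r^{-2}\theta$ in the sense of Nakano. Then every closed $L^2$-form $f$ of type $(n,q)$, $q\ge1$, is $\dbar u$ with $\|u\|\le r\|f\|$.

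If $B$ is an $r$-ball, then $B^\circ$ is a closed submanifold of a Euclidean ball with an analytic set removed. Hence it has a complete K\"ahler metric \cite[Th\'eor\`eme 1.5]{Dem}. Adding such metrics gives one on $U^\circ$. Center the coordinates $z$ at the center of one of the balls that define $U$, and put $\omega_0=\ddbar|z|^2$.

(1) Choose $A'$ with $A'\omega_0\ge A\omega$ on the chart. Then $\kappa_0=A'\omega_0+\ddbar\log|\sigma|^2$ is K\"ahler and comparable to $\kappa$. So $\theta=\omega_0+t^2\kappa_0$ is K\"ahler on $U^\circ$ and uniformly comparable to $\theta_t$. Let $h'$ be a Nakano semipositive metric comparable to $h$ on the chart. The metric
\[
h'\,|\sigma|^{-2t}\exp\big(-(tA'+r^{-2})|z|^2\big)
\]
is uniformly comparable to $h_t$ on $U^\circ$. Its curvature is at least $t\kappa_0+r^{-2}\omega_0$, and this is at least $r^{-2}\theta$ since $t\le r^2$.

(2) Trivialize $W$ and $\cO(\Delta)$ on the chart, so that $\sigma$ becomes a holomorphic function $\sigma_0$. The metric $|\sigma_0|^{-2t}e^{-|z|^2/r^2}$ is uniformly comparable to $h_t$ on $U^\circ$, and its curvature there is $r^{-2}\omega_0$. Take $\theta=\omega_0$.
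\end{proof}

The following consequence is of a familiar type; compare \cite{PS,Rup,SZ}.

\begin{proposition} \label{fine}
If $G$ is positive, then $\underline{\Dom}(\dbar_G)$ is a fine resolution of $\cJ(G)$, and $R^q\pi_*(K_M\otimes W)=0$ for $q>0$.
\end{proposition}
\begin{proof}
The first claim is Lemma \ref{local}(1) with $t=0$. For the second, represent a germ of $R^q\pi_*(K_M\otimes W)$ at $x$ by a smooth closed form $f$ near $\pi^{-1}(x)$. Over a small $r$-ball $B$ centered at $x$, the form $f$ is square integrable for $(\theta_t,h_t)$ with $t=r^2$. So $f=\dbar u$ on $B^\circ$, with $u$ square integrable for that pair and hence for $(\kappa,h_M)$. The equation extends to $\pi^{-1}(B)$, and the germ vanishes.
\end{proof}

\section{Compact resolvent} \label{sec3}

In this section we patch the local solutions into a homotopy formula whose remainder is built from holomorphic forms. We use it to count the eigenvalues of the self-adjoint operator $D_G=\dbar_G+\dbar_G^*$. Constants denoted by $C$ are independent of $r$.

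For each $r$, choose a finite cover of $Y$ by $r$-balls $U_i$, each meeting at most $C$ others. Choose smooth functions $0\le\chi_i,\eta_i\le1$ with compact support in $U_i$ such that
\[
\sum\chi_i=1,\qquad \eta_i=1\text{ on the support of }\chi_i,\qquad |d\chi_i|_{\omega_Y}+|d\eta_i|_{\omega_Y}\le C/r .
\]
Since changes of chart are locally bi-Lipschitz, one can take as centers a maximal $r/4$-separated subset of each $K_\alpha$. For $I=(i_0,\dots,i_p)$, put
\[
|I|=p,\qquad U_I=U_{i_0}\cap\dots\cap U_{i_p},\qquad \eta_I=\eta_{i_0}\cdots\eta_{i_p},\qquad
\chi_I=\chi_{i_0}\,\dbar\chi_{i_1}\wedge\dots\wedge\dbar\chi_{i_p}.
\]

\begin{lemma} \label{param}
Suppose that a pair satisfies $(H_r)$ over $Y$. Then there are bounded operators $Q$ and $R$ on its space of $L^2$-forms, preserving the maximal domain of $\dbar$, such that
\begin{equation} \label{homotopy}
1-R=\dbar Q+Q\dbar,\qquad Ru=\sum_{|I|\le n}\chi_I\wedge c_I(u).
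\end{equation}
Here $c_I(u)$ is a holomorphic $W$-valued $n$-form on $U_I^\circ$, which depends linearly on the restriction of $u$ to $U_{i_0}\cup\dots\cup U_{i_p}$. Moreover
\begin{equation} \label{bounds}
\|Q\|\le Cr,\qquad \|R\|\le C,\qquad \sum_I r^{-2|I|}\|c_I(u)\|^2\le C\|u\|^2,
\end{equation}
where $C$ depends on the pair only through the constant in $(H_r)$.
\end{lemma}
\begin{proof}
Let ${\mathcal K}^{p,q}$ be the space of families $c=(c_I)_{|I|=p}$ of square integrable $(n,q)$-forms on the sets $U_I^\circ$, with $\|c\|^2=r^{-2p}\sum\|c_I\|^2$. We only need total degrees up to $n+2$. The \v{C}ech differential $\delta$ has norm at most $C/r$. On the maximal domains, the total differential is ${\mathbf d}=\delta+(-1)^p\dbar$.

Let $\iota u=(u|_{U_i^\circ})_i$, and let $\Phi c=\sum\chi_I\wedge c_I$ be the collating map, as in \cite[\S9]{BT}. Both have norm at most $C$, and $\Phi\iota=1$. From $\sum\chi_i=1$ and $\sum\dbar\chi_i=0$ we get $\Phi\delta c=\sum\dbar\chi_I\wedge c_I$. Hence $\Phi$, like $\iota$, is a chain map.

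Define $\Gamma:{\mathcal K}^{p,q}\to{\mathcal K}^{p,q-1}$ as follows: project each component orthogonally onto the closed forms, take the solution of least norm, and multiply by $(-1)^p$. Put $\Gamma=0$ for $q=0$. By $(H_r)$, $\|\Gamma\|\le Cr$. Let $P$ be orthogonal projection onto the holomorphic cochains for $q=0$, and zero for $q>0$. On the maximal domains,
\[
\Pi:=1-{\mathbf d}\Gamma-\Gamma{\mathbf d}=P-(\delta\Gamma+\Gamma\delta).
\]
So $\Pi$ is a chain map with $\|\Pi\|\le C$. It sends ${\mathcal K}^{p,q}$ to ${\mathcal K}^{p+1,q-1}$ for $q>0$, and it equals $P$ for $q=0$. Thus $\Pi^{n+1}$ takes values in holomorphic cochains. Put
\[
c(u)=\Pi^{n+1}\iota u,\qquad R=\Phi\,\Pi^{n+1}\iota,\qquad Q=\Phi\,\Gamma(1+\Pi+\dots+\Pi^n)\iota .
\]
These have the stated properties.
\end{proof}

We now count eigenvalues by passing to $(n,0)$-forms on $M$. In degree zero, a comparison of this kind is due to Bei \cite{Bei1}.

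\begin{proposition} \label{weyl}
If $G$ is positive, then $D_G$ has compact resolvent and has bounded commutators with smooth functions. Its counting function satisfies $N(\lambda)=O(\lambda^{2n})$. If the metric on $G|_{Z^\circ}$ is smooth, then
\[
N(\lambda)\sim\frac{\rk(G)\vol(Z)}{\pi^n\,n!}\,\lambda^{2n}.
\]
\end{proposition}
\begin{proof}
A smooth function $f$ preserves the maximal domain, and $[\dbar_G,f]=\dbar f\wedge$ is bounded. Taking adjoints gives the same for $\dbar_G^*$.

For an open set $O\subset Z$, let $N_O(\lambda)$ be the supremum of the dimensions of subspaces of $\Dom(D_G)$ whose elements have compact support in $O$ and satisfy $\|D_Gu\|\le\lambda\|u\|$. We claim that
\begin{equation} \label{count}
\limsup_{\lambda\to\infty}\lambda^{-2n}N_O(\lambda)\le C\vol_\kappa\big(\pi^{-1}(\overline O)\big),
\end{equation}
with $C$ independent of $O$.

Apply Lemma \ref{param} to $(\omega,h)$ over $Z$. Pairing (\ref{homotopy}) with $u\in\Dom(D_G)$ gives
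\[
\|u\|^2=\langle Ru,u\rangle+\langle Qu,\dbar_G^*u\rangle+\langle Q\dbar u,u\rangle,
\]
so $\|u\|\le\|Ru\|+C_1r\|D_Gu\|$. Take $r=1/(2C_1\lambda)$. On a subspace as above we then have $\|u\|\le2\|Ru\|$.

Divide the tuples $I$ with $|I|\le n$ and $U_I\neq\emptyset$ into $b$ classes, with $b$ independent of $r$, so that the sets $U_I$ in one class are disjoint. Let $Vu$ be the $b$-tuple of the sums $\sum r^{-|I|}\eta_Ic_I(u)$ over these classes. Each $c_I(u)$ extends holomorphically to $\pi^{-1}(U_I)$, so $Vu$ is a smooth section of $(K_M\otimes W)^{\oplus b}$ on $M$. By (\ref{homotopy}), (\ref{bounds}) and the elliptic estimate for $\dbar$ on $M$,
\[
\|Ru\|\le C\|Vu\|_{L^2(M)},\qquad \|Vu\|_{H^1(M)}\le Cr^{-1}\|u\| .
\]
So $V$ is injective on our subspace, and $\|v\|_{H^1}\le C\lambda\|v\|_{L^2}$ on its image. For large $\lambda$, the image is supported in any prescribed smoothly bounded neighborhood of $\pi^{-1}(\overline O)$. The min-max principle and Weyl's law for the Dirichlet problem on that neighborhood give (\ref{count}). Applied to spectral subspaces, the case $O=Z$ shows that the resolvent is compact and that $N(\lambda)=O(\lambda^{2n})$.

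Now let the metric be smooth. Cover $Z$ by a smoothly bounded open set $O_1\Subset Z^\circ$ and a neighborhood $O_2$ of $\Sigma$. Choose smooth functions $\phi_i$ supported in $O_i$ with $\phi_1^2+\phi_2^2=1$. The isometry $u\mapsto(\phi_1u,\phi_2u)$ commutes with $D_G$ up to a bounded operator. Hence, for some $c$ depending on the $\phi_i$,
\[
N_{O_1}(\lambda)\le N(\lambda)\le N_{O_1}(\lambda+c)+N_{O_2}(\lambda+c).
\]
The operator $D_G^2$ has principal symbol $\frac12|\xi|^2$ on a bundle of rank $2^n\rk(G)$. So the classical Weyl law gives $N_{O_1}(\lambda)\sim\rk(G)\vol(O_1)\lambda^{2n}/(\pi^nn!)$. Let $O_2$ shrink to $\Sigma$ and use (\ref{count}), noting that $\pi^{-1}(\Sigma)$ has measure zero.
\end{proof}

\section{Resolution} \label{sec4}

In this section we construct the filtration (\ref{filt}). We then assemble the $L^2$-complexes of its pieces into a resolution of $\cS$.

\begin{lemma} \label{twist}
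Let $F\ne0$ be a torsion-free coherent sheaf on an irreducible reduced compact space $Z$. Put $\fa=\Fitt(F)\cdot\Fitt(\Omega_Z^1)$. Then $\fa^mF$ is positive for all $m\ge1$. For large $m$, the subsheaf $\cJ(\fa^mF)$ of $\cJ(F)$ is contained in $F$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the zero set of $\fa$. Take a local presentation $\cO^l\to\cO^k\to F\to0$ and give $F$ the metric (\ref{gen}). It is Griffiths semipositive on $Z^\circ$, being a quotient of a flat metric. Let ${\mathcal N}\subset\cO^k$ be the kernel bundle on $Z^\circ$, of rank $c$. Let $e^{\varphi_F}$ be the sum of the squared absolute values of the minors of size $c$.

The exterior products of $c$ columns of the presentation matrix are holomorphic sections of $\det{\mathcal N}$. Write them as $f_Je_0$, where $e_0$ is a local holomorphic frame. Then $\varphi_F=\log\sum|f_J|^2+\log|e_0|^2$, so
\[
\ddbar\varphi_F\ge-i\Theta(\det{\mathcal N})=i\Theta(\det F)\ge0 .
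\]
The same argument for $\Omega^1_Z$, generated by the differentials of the ambient coordinates, gives $\ddbar\varphi_\Omega\ge i\Theta(K_{Z^\circ})\ge0$.

For the product generators of $\fa^mF$, the metric (\ref{gen}) is that of $F$ multiplied by $e^{-m(\varphi_F+\varphi_\Omega)}$. Hence the curvature of $\fa^mF\otimes K_{Z^\circ}^{-1}$ is at least that of $F\otimes\det F$, in the sense of Nakano. The latter is Nakano semipositive because $F$ is Griffiths semipositive, by the theorem of Demailly and Skoda \cite{DS}. So $\fa^mF$ is positive.

For the second claim we follow the Koszul proof of Skoda's theorem \cite[\S9.6]{Laz}. Take $M$ and $W$ as in Section \ref{sec2} for the sheaf $F$, and write $\fa\cO_M=\cO_M(-\Delta')$. The same $M$ serves for $\fa^mF$, with $W$ replaced by $W(-m\Delta')$. So $\cJ(\fa^mF)=\pi_*V_m$, where $V_m=K_M\otimes W(-m\Delta')$. Over an open set on which $\fa$ has $k$ generators, these define an exact Koszul complex
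\[
0\to \Lambda^k\C^k\otimes V_{m-k}\to\dots\to\C^k\otimes V_{m-1}\to V_m\to0 .
\]
If $m>k$, Proposition \ref{fine} shows that no term has higher direct images. The complex therefore stays exact under $\pi_*$, and $\pi_*V_m=\fa\,\pi_*V_{m-1}$. Thus $\cJ(\fa^mF)\subset\fa^{m-k}\cJ(F)$. The coherent sheaf $\cJ(F)/F$ is supported in $\Sigma$, so a power of $\fa$ kills it. As $Z$ is compact, the claim follows.
\end{proof}

Put $F^\flat=\fa^mF$, where $m\ge1$ is the least integer with $\cJ(\fa^mF)\subset F$. We note that for $F=\cO_Z$, the sheaf $\cJ(\fa)$ is the Mather-Jacobian multiplier ideal of \cite{dFD,EIM}.

\begin{proposition} \label{filtration}
Every coherent sheaf $\cS$ on a compact complex space $X$ has a canonical filtration (\ref{filt}) in which each $G_a$ is a positive sheaf on an irreducible analytic subset $Z_a$.
\end{proposition}
\begin{proof}
Recall that increasing sequences of coherent subsheaves of a coherent sheaf are stationary on a compact space. Suppose that $\cS_{j-1}\ne\cS$ has been defined, and put $\cS'=\cS/\cS_{j-1}$. Let $e$ be the least dimension of the support of a nonzero coherent subsheaf of $\cS'$. For an irreducible analytic set $Z\subset X$ of dimension $e$, let $F_Z\subset\cS'$ be the subsheaf annihilated by the ideal of $Z$.

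Each $F_Z$ is a coherent $\cO_Z$-module. Its torsion has support of dimension less than $e$, and so does its intersection with a finite sum of other $F_{Z'}$. Both therefore vanish. So the $F_Z$ are torsion-free and their sum is direct. Only finitely many are nonzero, by the chain condition. At least one is nonzero, since the ideal of a component of the support of a coherent sheaf annihilates a nonzero subsheaf. Define $\cS_j$ by
\[
\cS_j/\cS_{j-1}=\bigoplus_{F_Z\ne0}\cJ(F_Z^\flat)\subset\cS' ,
\]
and take the sheaves $F_Z^\flat$ as the $G_a$, $a\in A_j$. Since $\cS_j\neq\cS_{j-1}$, the process stops.
\end{proof}

The $L^2$-complexes do not consist of injective sheaves, but the following version of the horseshoe lemma is enough to glue them.

\begin{lemma} \label{horseshoe}
Let $0\to{\mathcal F}'\to{\mathcal F}\to{\mathcal F}''\to0$ be an exact sequence of sheaves of complex vector spaces on $X$. Let $\cA$ and $\cC$ be soft resolutions of ${\mathcal F}'$ and ${\mathcal F}''$. Then the sequence extends to an exact sequence of complexes $0\to\cA\to\cB\to\cC\to0$, where $\cB$ is a soft resolution of ${\mathcal F}$.
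\end{lemma}
\begin{proof}
A soft sheaf has no higher cohomology on any open subset of $X$. So if it is embedded in a flabby sheaf, the quotient is flabby. Flabby sheaves of vector spaces are injective, by Baer's criterion, since every subsheaf of the constant sheaf $\C_X$ is the extension by zero of the constant sheaf on an open set. Hence $\Ext^2(\,\cdot\,,\cA^q)=0$, and
\[
\Ext^1(\cC^0,\cA^0)\longrightarrow\Ext^1({\mathcal F}'',\cA^0)
\]
is onto. Lift the pushout of the given extension along ${\mathcal F}'\to\cA^0$. This gives an extension $\cB^0$ of $\cC^0$ by $\cA^0$, with a compatible injection ${\mathcal F}\to\cB^0$. The sequence
\[
0\to\cA^0/{\mathcal F}'\to\cB^0/{\mathcal F}\to\cC^0/{\mathcal F}''\to0
\]
is exact. Repeat the construction with $\cA^1$ and $\cC^1$, and so on. Each $\cB^q$ is an extension of soft sheaves, hence soft.
\end{proof}

By Proposition \ref{fine} and induction on $j$, we obtain soft resolutions $\cB_j$ of $\cS_j$ with exact sequences
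\[
0\to\cB_{j-1}\to\cB_j\to\bigoplus_{a\in A_j}\underline{\Dom}(\dbar_{G_a})\to0 .
\]
These stay exact on global sections. Put $\widetilde T_j=\cB_j(X)$ and $\widetilde T=\widetilde T_\ell$, with differential $\widetilde d$. We have proved the following.

\begin{proposition} \label{tilde}
The filtered complex $(\widetilde T,\widetilde d)$ has cohomology $\HH^*(X;\cS)$ and associated graded complex $(T,\dbar)$. From the page $E_1=\bigoplus_j\HH^*(X;\cS_j/\cS_{j-1})$ on, its spectral sequence is that of the filtered sheaf $\cS$.
\end{proposition}

\section{Hilbert complex} \label{sec5}

The complex $\widetilde T$ depends on the extensions chosen in Lemma \ref{horseshoe}, but its spectral sequence does not. In this section we show that $\widetilde T$ is isomorphic to $(T,d)$, and we prove Theorem \ref{thmA}.

Say that the summands of (\ref{defT}) with $a\in A_j$ have \emph{level} $j$. Put $E_0=T$ and $d_0=\dbar$. By Proposition \ref{weyl}, $\dbar$ has closed range and its harmonic space $E_1$ is finite dimensional. So for every $\nu\ge0$ there is a Hodge decomposition
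\[
E_\nu=E_{\nu+1}\oplus B_\nu\oplus C_\nu,\qquad B_\nu=\Image(d_\nu),\qquad C_\nu=E_\nu\cap\Ker(d_\nu)^\perp .
\]
It respects degree and level. The map $d_\nu:C_\nu\to B_\nu$ is bijective, raises the degree by one and lowers the level by $\nu$. Thus
\begin{equation} \label{split}
T=E_\infty\oplus\bigoplus_{0\le\nu<\ell}(B_\nu\oplus C_\nu).
\end{equation}
The operator $d$ of (\ref{defd}) equals $d_\nu$ on $C_\nu$ and vanishes on the other summands. Hence $d^2=0$. Since $\gamma$ is bounded, $(T,d)$ is a Hilbert complex.

\begin{proposition} \label{conj}
Let $(T',d')$ be a complex with a finite increasing filtration $T'_j$, whose spectral sequence is $(E_\nu,d_\nu)_{\nu\ge0}$. Then there is a filtered chain isomorphism $m:(T,d)\to(T',d')$ that induces the identity on $E_0$.
\end{proposition}
\begin{proof}
For $x\in T'_j$, let $[x]_j\in T$ be its class modulo $T'_{j-1}$. The definition of the spectral sequence gives two facts. First, an element $c\in E_\nu$ of level $j$ is $[x]_j$ for some $x$ with $d'x\in T'_{j-\nu}$, and then
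\[
[d'x]_{j-\nu}-d_\nu c\in B_0\oplus\dots\oplus B_{\nu-1}.
\]
Second, every element of $B_0\oplus\dots\oplus B_{\nu-1}$ of level $j-\nu$ is $[d'y]_{j-\nu}$ for some $y\in T'_{j-1}$ with $d'y\in T'_{j-\nu}$. Subtracting such a $y$ from $x$, we can arrange that $[d'x]_{j-\nu}=d_\nu c$.

Do this for each $c$ in a basis of $C_\nu$ that is homogeneous for degree and level. Put $m(c)=x$ and $m(d_\nu c)=d'x$. Send a homogeneous basis of $E_\infty$ to cocycles that lift it. By (\ref{split}), this defines a filtered chain map. It induces the identity on $E_0$, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (1) follows from Propositions \ref{tilde} and \ref{conj}.

For (2), the sheaves $G_a$ involve no choices, and all of the allowed metrics are comparable. So only the inner products, and through them $\gamma$, depend on the metrics. Let $d'=\dbar+\gamma'$ come from a second choice. By Proposition \ref{conj}, $(T,d')$ has the same spectral sequence as $\widetilde T$. We may therefore take it as $(T',d')$ in that proposition, and for $c\in C_0$ we may take $x=c$. Then $m-1$ vanishes on $C_0$ and equals $\gamma'\circ(\dbar|_{C_0})^{-1}$ on $B_0$. The remaining summand $E_1$ is finite dimensional. So $m-1$ is bounded and has finite rank. It lowers the filtration, so $m^{-1}$ is bounded as well.

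In the situation of (3), the nonzero sheaves $F_Z$ are the restrictions of $\cS$ to connected components of $X$, and the Fitting ideals are trivial. The filtration splits, so $\gamma=0$.
\end{proof}

\section{K-homology class} \label{sec6}

In this section we prove Theorem \ref{thmB}. The main step is to deform $D_G$, along the family (\ref{family}), to the Dolbeault operator of $K_M\otimes W$.

We use three properties of the classes of \cite{BFM,Levy}; for the third, see also \cite[\S6]{BP}.
\begin{itemize}
\item[(K1)] $[\cS]_{BFM}$ is additive in short exact sequences.
\item[(K2)] $f_*[\cS]_{BFM}=\sum_q(-1)^q[R^qf_*\cS]_{BFM}$ for a holomorphic map $f$ of compact spaces.
\item[(K3)] The class of a holomorphic vector bundle on a compact complex manifold is the class of its Dolbeault operator.
\end{itemize}

We return to the notation of Sections \ref{sec2} and \ref{sec3}. The $L^2$-inner products of two pairs differ by a positive bundle endomorphism over $Z^\circ$. Its square root is a unitary between the two $L^2$-spaces, which preserves degrees and commutes with $C(Z)$. We use these unitaries to identify all of the $L^2$-spaces with a fixed one. The next lemma establishes compact convergence of resolvents, in the sense of Kuwae and Shioya \cite{KS}.

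\begin{lemma} \label{converge}
Let $(\theta^{(k)},h^{(k)})$ be pairs that converge, locally uniformly on $Z^\circ$, to a pair $(\theta^{(\infty)},h^{(\infty)})$. Suppose that $C^{-1}h_M\le h^{(k)}\le C|\sigma|^{-2\epsilon}h_M$. Suppose also that, with $Y$ and the constant fixed, for each small $r$ the condition $(H_r)$ holds for all large $k$ and for $k=\infty$. Let $D_k=\dbar+\dbar_k^*$ be formed from the maximal closure for the $k$-th pair. Then $(D_\infty+i)^{-1}$ is compact and is the norm limit of $(D_k+i)^{-1}$.
\end{lemma}
\begin{proof}
Weak convergence in the fixed Hilbert space implies convergence of the forms as distributions on $Z^\circ$. We also need an observation about a fixed cover. Let $c^{(k)}$ be holomorphic sections of $K_M\otimes W$ on the preimage of $U_I$ in $M$, converging locally uniformly to $c$. Then
\begin{equation} \label{dominated}
\chi_I\wedge c^{(k)}\to\chi_I\wedge c,\qquad \dbar\chi_I\wedge c^{(k)}\to\dbar\chi_I\wedge c
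\end{equation}
strongly, with the $k$-th terms taken in the $k$-th $L^2$-space. This is dominated convergence: as $\theta^{(k)}\ge C^{-1}\omega_Y$, the integrands are bounded by a constant times $|\sigma|^{-2\epsilon}\,d\vol_\kappa$.

Let $Q_r$ and $R_r$ be the operators of Lemma \ref{param} for the limit pair, and let $w$ be in its maximal domain. The forms $R_rw$ and $\dbar R_rw=R_r\dbar w$ are bounded in $L^2$. By (\ref{homotopy}) and (\ref{bounds}), $R_rw\to w$ as distributions when $r\to0$. So $R_rw\to w$ weakly in the graph norm. Therefore the forms $R_rw$ span a core for $\dbar$.

Now let $u_k\in\Dom(D_k)$, with $\|u_k\|+\|D_ku_k\|$ bounded. Pass to a subsequence along which $\|u_k\|$ converges and $u_k$, $\dbar u_k$, $\dbar_k^*u_k$ have weak limits $u$, $u'$, $u''$. Then $\dbar u=u'$ as distributions. For $e=R_rw$, (\ref{dominated}) lets us pass to the limit in $\langle u_k,\dbar e\rangle_k=\langle\dbar_k^*u_k,e\rangle_k$. As these forms span a core, $u''=\dbar_\infty^*u$. Thus $u\in\Dom(D_\infty)$ and $D_ku_k\to D_\infty u$ weakly.

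We claim that $u_k\to u$ strongly. Fix $r$, and let $Q^{(k)}$ and $R^{(k)}$ be the operators of Lemma \ref{param} for the $k$-th pair. The holomorphic forms $c_I(u_k)$ are bounded in $L^2$ for $h_M$. By Montel's theorem and (\ref{dominated}), $R^{(k)}u_k$ converges strongly along a subsequence, say to $v$. Pairing (\ref{homotopy}) with $u_k$ gives
\[
\lim\|u_k\|^2=\langle v,u\rangle+O(r).
\]
We may also assume that $Q^{(k)}u_k$ and $Q^{(k)}\dbar u_k$ have weak limits $a$ and $b$. These have norm $O(r)$, and $u-v=\dbar a+b$ as distributions. So $a$ is in the maximal domain, and
\[
\langle u-v,u\rangle=\langle a,\dbar_\infty^*u\rangle+\langle b,u\rangle=O(r).
\]
Letting $r\to0$ gives $\lim\|u_k\|=\|u\|$, which proves the claim.

Apply this to $u_k=(D_k+i)^{-1}f_k$, where $f_k\to f$ weakly. It follows that $u_k\to(D_\infty+i)^{-1}f$ strongly. The case of a constant sequence of pairs shows that $(D_\infty+i)^{-1}$ is compact. Hence $(D_k+i)^{-1}f_k-(D_\infty+i)^{-1}f_k\to0$ along any weakly convergent subsequence of unit vectors $f_k$. This gives norm convergence.
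\end{proof}

\begin{proposition} \label{class}
If $G$ is positive, then $[D_G]=[\cJ(G)]_{BFM}$ in $\KK_0(Z)$.
\end{proposition}
\begin{proof}
Join $(\omega,h)$ to $(\theta_\epsilon,h_M)$ by the three paths
\[
(\theta_t,h_t),\qquad (\theta_\epsilon,h_{\epsilon-t}),\qquad
\big(\theta_\epsilon,(1-t/\epsilon)h+(t/\epsilon)h_M\big),\qquad 0\le t\le\epsilon .
\]
Lemma \ref{converge} applies to every convergent sequence of parameters. At the initial point of the first path we use $Y=Z$ and Lemma \ref{local}(1). Near any other point the base metrics are uniformly comparable to $\kappa$, and we use $Y=M$ and Lemma \ref{local}(2). So the resolvents are compact and norm continuous.

For a smooth function $f$ on $Z$, the commutator with the operator is the bundle map $\dbar f\wedge-(\dbar\bar f\wedge)^*$. It is pointwise continuous in the parameter. It is uniformly bounded because $\theta_t\ge\omega$. Hence it is strongly continuous.

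The family is therefore an unbounded Kasparov module for $C(Z)$ with coefficients in the continuous functions on the parameter interval, and its ends have the same class \cite{BJ}; see also \cite[\S1.3]{Bei2}. The last pair is smooth on $M$. Since $\dbar$-equations extend across $\pi^{-1}(\Sigma)$, its operator is the Dolbeault operator of $K_M\otimes W$. So $[D_G]=\pi_*[K_M\otimes W]_{BFM}$ by (K3). By (K2), (\ref{push}) and Proposition \ref{fine}, this equals $[\cJ(G)]_{BFM}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $d+d^*=\bigoplus_aD_{G_a}+\gamma+\gamma^*$. A bounded odd self-adjoint perturbation of a spectral triple is a spectral triple with the same class, and it moves the eigenvalues by a bounded amount. The analytic statements thus follow from Proposition \ref{weyl}, since $\mu_Z=\sum_{Z_a=Z}\rk(G_a)$. By Proposition \ref{class}, (K2) for the inclusions $Z_a\to X$, and (K1),
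\[
[\cS]_{an}=\sum_a[\cJ(G_a)]_{BFM}=\sum_j[\cS_j/\cS_{j-1}]_{BFM}=[\cS]_{BFM}.\qedhere
\]
\end{proof}

\section{Products and locality} \label{sec7}

In this section we prove Theorem \ref{thmC}. We first remove the choice of metrics on the $G_a$, then treat tensor products, and then factor $X$. We end with the obstruction to a local differential.

Let $X$ be a compact connected reduced Hermitian space, with the distance defined by lengths of piecewise smooth curves. This distance induces the topology of $X$. Indeed, it locally dominates a multiple of the ambient distance, and the proper surjection from a desingularization is locally Lipschitz. So $X$ is a compact geodesic space.

Let $\rho>0$ be the supremum of the $t\le1$ for which every closed ball of radius $t$ lies in a Stein open set. Let $K_x$ be the closed ball of radius $\rho/2$ about $x$. For $\cS=\cO_X$ and $a\in A_j$, write $G_a={\mathcal I}/\cS_{j-1}$, where ${\mathcal I}\subset\cO_X$ is a coherent ideal. For $v$ in the fiber of $G_a$ at $x\in Z_a^\circ$, put
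\begin{equation} \label{bergman}
|v|=\inf\big\{\|f\|_{L^2(K_x\cap X_{reg})} : f\text{ is a section of }{\mathcal I}\text{ near }K_x\text{ with image }v\big\}.
\end{equation}

\begin{lemma} \label{canonical}
Formula (\ref{bergman}) defines an admissible metric on $G_a$.
\end{lemma}
\begin{proof}
It is a quotient of a Hermitian seminorm, hence a Hermitian seminorm. Fix $x_0\in Z_a$. By Cartan's Theorem A, there are sections $s_1,\dots,s_k$ of ${\mathcal I}$, defined near the closed ball of radius $3\rho/4$ about $x_0$, that generate ${\mathcal I}$ on a Stein neighborhood $U$ of $x_0$ of diameter less than $\rho/4$. Using constant linear combinations of the $s_i$, we see that (\ref{bergman}) is bounded by a multiple of (\ref{gen}) on $U$.

Conversely, $K_x\supset U$ for $x\in U$. The $L^2$-norm on $U$ bounds a holomorphic function on compact subsets, by the mean value inequality on analytic sets. Apply the open mapping theorem to the surjection $\cO(U)^k\to{\mathcal I}(U)$. It gives $f=\sum f_is_i$ with $|f_i|\le C\|f\|_{L^2(U)}$ on a fixed neighborhood of $x_0$. This is the reverse bound.

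Finally, a competitor $f$ for $(x,v)$ becomes one for nearby $(x',v')$ after we add a small constant combination of the $s_i$. So (\ref{bergman}) is upper semicontinuous, hence Borel.
\end{proof}

Recall that the tensor product of Hilbert complexes is the closure of their algebraic tensor product \cite[\S2]{BL}.

\begin{proposition} \label{tensor}
For $i=1,\dots,k$, let $(T_{(i)},d_{(i)})$ be the complex of a coherent sheaf $\cS_{(i)}$ on a compact Hermitian space $X_i$. Put $X=\prod X_i$ and $\cS=\cS_{(1)}\boxtimes\dots\boxtimes\cS_{(k)}$. Then $\bigotimes T_{(i)}$ has cohomology $\HH^*(X;\cS)$ and gives a spectral triple with class $[\cS]_{BFM}$.
\end{proposition}
\begin{proof}
The first claim follows from the K\"unneth formulas for Fredholm Hilbert complexes \cite{BL} and for coherent sheaves \cite{Kaup}. For the second we write out the case of two factors; the general case is the same.

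Let $G$ and $G'$ be positive sheaves on $Z$ and $Z'$. The functor $\boxtimes$ is exact, and torsion-free sheaves embed locally in free ones, so $G\boxtimes G'$ is torsion-free. Products of admissible metrics are admissible, and Nakano semipositivity passes to external tensor products. So $G\boxtimes G'$ is positive, and $L(G\boxtimes G')=L(G)\otimes L(G')$. Formula (\ref{push}) for $M\times M'$, with the K\"unneth formula, gives
\begin{equation} \label{kunneth}
\cJ(G\boxtimes G')=\cJ(G)\boxtimes\cJ(G').
\end{equation}

Let $\dbar^{\otimes}$ be the differential of the tensor product of $\dbar_G$ and $\dbar_{G'}$. We check that it equals $\dbar_{G\boxtimes G'}$, and for this we may take the metrics to be smooth. Clearly $\dbar^\otimes\subset\dbar_{G\boxtimes G'}$. Both factors are orthogonal sums of finite dimensional complexes of eigenforms of the Laplacian, so products of eigenforms span a core for $(\dbar^\otimes)^*$. The adjoint of a maximal closure is a minimal closure. Hence each such product is a limit, in the graph norm of the formal adjoint, of smooth compactly supported forms. So $(\dbar^\otimes)^*\subset\dbar_{G\boxtimes G'}^*$, which gives the other inclusion.

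The differential of $T_{(1)}\otimes T_{(2)}$ is thus a bounded perturbation of $\bigoplus_{a,b}\dbar_{G_a\boxtimes G'_b}$. By Propositions \ref{weyl} and \ref{class}, it gives a spectral triple with class $\sum[\cJ(G_a\boxtimes G'_b)]_{BFM}$. This is $[\cS]_{BFM}$ by (\ref{kunneth}), the exactness of $\boxtimes$, and (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Call $X$ indecomposable if it is not a product of two Hermitian spaces of positive dimension. By induction on dimension, $X$ is a product of indecomposable spaces $X_1,\dots,X_k$ of positive dimension. We show that this splitting is unique up to order.

Foertsch and Lytchak \cite[Theorem 1.1]{FL} proved that a finite dimensional geodesic space is a product of a Euclidean space and finitely many irreducible metric spaces, and that the fibers of these factors are uniquely determined. As $X$ is compact, it has no Euclidean factor. A Hermitian splitting is also a metric splitting, so it arises by grouping the irreducible metric factors.

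Let $X=A\times A'=B\times B'$ be two Hermitian splittings, and identify the factors with their fibers through one point. By the above, $A=(A\cap B)\times(A\cap B')$ inside $B\times B'$. The two intersections are analytic sets, so this is a Hermitian splitting of $A$. If $A$ is indecomposable, its metric factors therefore all belong to $B$ or all belong to $B'$. Uniqueness follows. In particular, a biholomorphic isometry is a product of biholomorphic isometries between factors.

Define ${\mathbf T}(X)$ to be the graded tensor product of the complexes $(T,d)$ of the sheaves $\cO_{X_i}$. We use the standard metric on $\cO_{X_i}$ if $X_i$ is smooth, and the metrics (\ref{bergman}) otherwise. This involves no choices. Properties (2) and (3) hold by construction, and (1) is Proposition \ref{tensor}.
\end{proof}

We now show that the nonlocal term in $d$ cannot be traded for other weights, other boundary conditions or extra summands at the singular set. Let $X$ be a compact reduced curve that is given by $y^2=x^5$ near a point $o$. Let $U^\circ$ be a small punctured neighborhood of $o$.

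\begin{proposition} \label{nogo}
Let $(H,d)$ be a Hilbert complex with a representation of $C(X)$ on each $H^q$, such that smooth functions preserve $\Dom(d)$ and have bounded commutators with $d$. Suppose that, for $q=0,1$, the submodule $\overline{C_0(U^\circ)H^q}$ is the space of $(0,q)$-forms on $U^\circ$ that are square integrable against some positive continuous weight $w_q$. Suppose that $d=\dbar$ on $C_c^\infty(U^\circ)$. Let ${\mathcal Z}$ be the space of germs at $o$ of the functions $u|_{U^\circ}$, where $u\in\Dom(d)\cap H^0$ and $du$ vanishes near $o$. Then ${\mathcal Z}\ne\cO_{X,o}$.
\end{proposition}
\begin{proof}
We may assume that $1\in{\mathcal Z}$. Then a smooth cutoff function $\chi$ with small support, equal to one near $o$, is square integrable against $w_0$. Put $v=\chi y/x$, so that $|v|=|x|^{3/2}|\chi|$. Choose a smooth function $\psi$ that vanishes near $0$ and equals one on $[1,\infty)$, and put $\psi_t=\psi(|x|/t)$. Then $\psi_tv\in C_c^\infty(U^\circ)$, and $\psi_tv\to v$ as $t\to0$. For small $t$,
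\[
d(\psi_tv)=\frac yx\,\dbar\chi+v\,\frac{\partial\psi_t}{\partial\bar x}\,d\bar x .
\]
The commutator of $d$ with a smooth function equal to $\bar x$ near $o$ is bounded. So $\|f\,d\bar x\|\le C\|f\|$ for test functions $f$ supported close to $o$, and the last term has norm $O(t^{1/2})$. Since $d$ is closed, $v\in\Dom(d)$ and $dv$ vanishes near $o$. Thus $y/x\in{\mathcal Z}$. In the parametrization $x=\tau^2$, $y=\tau^5$, this function is $\tau^3$, which is not in $\cO_{X,o}=\C\{\tau^2,\tau^5\}$.
\end{proof}

\begin{remark}
The proof uses the commutator with $\bar x$. It does not exclude a local differential if bounded commutators are required only on some smaller dense subalgebra of $C(X)$. We do not know whether such a differential exists for every $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M. Andersson and H. Samuelsson, A Dolbeault-Grothendieck lemma on complex spaces via Koppelman formulas, Invent. Math. 190 (2012), 261--297.

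\bibitem{BJ} S. Baaj and P. Julg, Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, C. R. Acad. Sci. Paris 296 (1983), 875--878.

\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, Riemann-Roch and topological K-theory for singular varieties, Acta Math. 143 (1979), 155--192.

\bibitem{Bei1} F. Bei, Degenerating Hermitian metrics and spectral geometry of the canonical bundle, Adv. Math. 328 (2018), 760--800.

\bibitem{Bei2} F. Bei, Compact convergence, deformation of the $L^2$-$\dbar$-complex and canonical K-homology classes, arXiv:2308.12667.

\bibitem{BP} F. Bei and P. Piazza, On analytic Todd classes of singular varieties, arXiv:1904.06917.

\bibitem{BT} R. Bott and L. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem{BL} J. Br\"uning and M. Lesch, Hilbert complexes, J. Funct. Anal. 108 (1992), 88--132.

\bibitem{dFD} T. de Fernex and R. Docampo, Jacobian discrepancies and rational singularities, J. Eur. Math. Soc. 16 (2014), 165--199.

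\bibitem{Dem} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

\bibitem{DS} J.-P. Demailly and H. Skoda, Relations entre les notions de positivit\'es de P. A. Griffiths et de S. Nakano pour les fibr\'es vectoriels, Lecture Notes in Math. 822, Springer, 1980, 304--309.

\bibitem{EIM} L. Ein, S. Ishii and M. Musta\c{t}\u{a}, Multiplier ideals via Mather discrepancy, Adv. Stud. Pure Math. 70 (2016), 9--28.

\bibitem{FL} T. Foertsch and A. Lytchak, The de Rham decomposition theorem for metric spaces, Geom. Funct. Anal. 18 (2008), 120--143.

\bibitem{FH} J. Fox and P. Haskell, Perturbed Dolbeault operators and the homology Todd class, Proc. Amer. Math. Soc. 128 (2000), 3715--3721.

\bibitem{Kaup} L. Kaup, Eine K\"unnethformel f\"ur Fr\'echetgarben, Math. Z. 97 (1967), 158--168.

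\bibitem{KS} K. Kuwae and T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, Comm. Anal. Geom. 11 (2003), 599--673.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Levy} R. Levy, The Riemann-Roch theorem for complex spaces, Acta Math. 158 (1987), 149--188.

\bibitem{Lott} J. Lott, A Dolbeault-Hilbert complex for a variety with isolated singular points, Ann. K-Theory 4 (2019), 707--720.

\bibitem{OR} N. {\O}vrelid and J. Ruppenthal, $L^2$-properties of the $\dbar$ and the $\dbar$-Neumann operator on spaces with isolated singularities, Math. Ann. 359 (2014), 803--838.

\bibitem{PS} W. Pardon and M. Stern, $L^2$-$\dbar$-cohomology of complex projective varieties, J. Amer. Math. Soc. 4 (1991), 603--621.

\bibitem{Rup} J. Ruppenthal, $L^2$-theory for the $\dbar$-operator on compact complex spaces, Duke Math. J. 163 (2014), 2887--2934.

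\bibitem{SZ} J. Shentu and C. Zhao, $L^2$-Dolbeault resolution of the lowest Hodge piece of a Hodge module, arXiv:2104.04905.

\end{thebibliography}

\end{document}
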